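\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathpartir}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defs}[thm]{Definition}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Int}{\mathbf{I}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cc}{{}^{\frown}}

\title{The range of Nadel's completeness theorem for infinitary first-order intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadel made intuitionistic logic over $\Lg_{\omega_1,\omega}$ complete for Kripke models by adding a distributive law. We ask for which languages $\Lg_{\mu,\kappa}$, with $\mu$ regular and uncountable, some set of laws of distributivity and choice does the same. Under the Generalized Continuum Hypothesis the answer is: exactly when $\mu$ is inaccessible, or $\kappa=\omega$ and $\mu$ is the successor of a cardinal of cofinality $\omega$. This follows from a completeness theorem and an incompleteness theorem, both proved in $ZFC$. For regular uncountable $\kappa$ we prove more: no system over $\Lg_{\kappa^+,\kappa}$ is complete if each of its rules can be justified by inspecting Kripke models to a depth less than $\kappa^+$. In particular, the Kripke completeness theorems stated by Esp\'indola for $\Lg_{\kappa^+,\kappa}$ and $\Lg_{\kappa^+,\kappa,\kappa}$ are false for uncountable $\kappa$. Whether Nadel's theorem extends to $\Lg_{\aleph_{\omega+1},\omega}$ is independent of $ZFC$.
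\end{abstract}

\noindent $\mathbf{Keywords:}$ infinitary logics, intuitionistic logic, Kripke models, completeness and incompleteness theorems

\section{Introduction}

The completeness theory of classical infinitary logic goes back to Karp \cite{karp}, who showed that for a wide range of languages it is enough to add to the usual rules the distributive laws of Chang \cite{chang} and a principle of dependent choice. The intuitionistic theory starts with Nadel \cite{nadel}. For countable conjunctions and disjunctions he obtained completeness with respect to Kripke models by adding the law
\begin{equation}\label{nadel}
\bigwedge_i(\phi\vee\psi_i)\vdash\phi\vee\bigwedge_i\psi_i .
\end{equation}
Esp\'indola \cite{esp1} introduced the transfinite transitivity rule, which combines distributivity and choice, and proved Kripke completeness over $\Lg_{\kappa,\kappa}$ for weakly compact $\kappa$. In \cite{esp2} he turned to successor cardinals. Kripke completeness is stated there for a system over $\Lg_{\kappa^+,\kappa}$ when $\kappa$ is weakly compact, and for a system over the sublanguage $\Lg_{\kappa^+,\kappa,\kappa}$, whose conjunctions have length less than $\kappa$, when $\kappa^{<\kappa}=\kappa$.

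All these additions to intuitionistic logic are laws about $\bigwedge$, $\bigvee$ and $\exists$ which hold in every classical structure, and so hold at each node of a Kripke model separately. We call such laws \emph{local}. The question behind this line of work is how far Nadel's theorem extends, that is, for which languages the Kripke semantics is axiomatized by local laws. We prove the following in $ZFC$.

\begin{enumerate}[(A)]
\item If $\kappa$ is regular and uncountable, no system over $\Lg_{\kappa^+,\kappa}$ whose inferences have \emph{depth} less than $\kappa^+$ is complete (Theorem \ref{deep}). Depth measures how many nested steps up the frame are needed to justify an inference. Local laws have depth $0$, and the intuitionistic rules have depth at most $1$. So the two theorems of \cite{esp2} just quoted are false for uncountable $\kappa$, and no rules of depth less than $\kappa^+$ repair them.
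\item If $\cf\lambda>\omega$ or $\kappa>\omega$, all the local laws together do not axiomatize $\Lg_{\lambda^+,\kappa}$ (Theorem \ref{nolocal}).
\item One explicit rule, derivable from local laws, axiomatizes $\Lg_{\lambda^+,\omega}$ when $\lambda$ is a strong limit cardinal of cofinality $\omega$, and $\Lg_{\mu,\kappa}$ when $\mu$ is inaccessible (Theorem \ref{complete}).
\end{enumerate}

\noindent Under $GCH$, (B) and (C) cover all languages $\Lg_{\mu,\kappa}$ with $\mu$ regular and uncountable (Theorem \ref{class}). Thus the cardinals at which Nadel's theorem reappears are $\beth_\omega$ and its like, rather than the weakly compact ones. Without $GCH$ some cases remain, which we list at the end.

The simplest form of the obstruction is the following. Let a node decide a subset of $\kappa$. Let $s_0$ exhibit a club inside this set, and let $s_1$ exhibit a club inside its complement. The node forces $\neg s_0\vee\neg s_1$, but to see this one has to compare two different extensions of it. A local proof would give a simple way of choosing the correct disjunct, and there is none.

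Several of our tools come from other subjects. That the club filter lacks the Baire property is due to Halko and Shelah \cite{hs}. The strategy used in the proof of (A) resembles those of the Prover--Delayer games of \cite{pi}. For (B) we transfer to infinite proofs the feasible disjunction property of Buss, Mints and Pudl\'ak \cite{bm,bp}, used by Hrube\v s \cite{hrubes} for lower bounds, in the form based on Kleene's slash \cite{kleene,fff}. We combine it with a diagonal argument of the kind that separates the Borel sets from the $\Delta^1_1$ sets in generalized Baire space \cite{fhk}. In (C), the construction in $\omega$ steps follows Karp's treatment of cofinality $\omega$ \cite{karp2}, and the use of one interpolant for each node is related to interpolation for nested sequents \cite{fk}.

We begin by fixing the systems. Sections 2, 3 and 4 then prove (A), (B) and (C), and can be read independently of one another, apart from the final classification.

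\subsection{Infinitary first-order systems}

Let $\mu$ be an uncountable regular cardinal and $\kappa\leq\mu$ an infinite regular cardinal. Signatures are one-sorted and relational, with equality and with arities less than $\kappa$. Propositional letters are relation symbols of arity $0$. Formulas of $\Lg_{\mu,\kappa}$ are built from a supply of $\mu$ variables using $\to$, conjunctions and disjunctions of fewer than $\mu$ formulas, and quantification over tuples of fewer than $\kappa$ variables. The empty conjunction and disjunction are $\top$ and $\bot$, and $\neg\phi$ is $\phi\to\bot$. We identify formulas that differ in the names of bound variables, and we put no further bound on the number of free variables.

A Kripke model is a partially ordered set of nonempty structures, with coherent homomorphisms along the order. A sequent $\phi\vdash\psi$ \emph{holds} in it if every node that forces $\phi$ under some assignment forces $\psi$ under that assignment.

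An \emph{inference} consists of a set of fewer than $\mu$ sequents, its premises, and a conclusion. It is \emph{sound} if the conclusion holds in every Kripke model of the premises. A \emph{system} is a set of inferences. Derivations are well-founded trees, so they involve fewer than $\mu$ formulas. A system is \emph{complete} if it derives every sequent that holds in all Kripke models.

\begin{defs}
The system $\Int$ of intuitionistic logic consists of:
\begin{enumerate}
\item the identity axiom, the cut rule, and the rule of substitution of variables for free variables;
\item the axioms $\top\vdash x=x$ and $(\bx=\by)\wedge\phi[\bx/\mathbf w]\vdash\phi[\by/\mathbf w]$;
\item the axioms $\bigwedge_i\phi_i\vdash\phi_j$ and $\phi_j\vdash\bigvee_i\phi_i$, and the rules
\begin{mathpar}
\inferrule{\{\phi\vdash\psi_i\}_i}{\phi\vdash\bigwedge_i\psi_i}\and
\inferrule{\{\phi_i\vdash\psi\}_i}{\bigvee_i\phi_i\vdash\psi}
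\end{mathpar}
\item the two-way rules
\begin{mathpar}
\mprset{fraction={===}}
\inferrule{\phi\wedge\psi\vdash\eta}{\phi\vdash\psi\to\eta}\and
\inferrule{\phi\vdash\psi}{\exists\by\phi\vdash\psi}\and
\inferrule{\phi\vdash\psi}{\phi\vdash\forall\by\psi}
\end{mathpar}
where no variable of $\by$ is free on the side that is not quantified.
\end{enumerate}
\end{defs}

A \emph{theory} is a set of sequents with fewer than $\kappa$ free variables each, which may be used as additional axioms. A complete system containing $\Int$ derives all Kripke consequences of any theory $\T$ with $|\T|<\mu$. Indeed, the conjunction of the sentences $\forall\bx(\phi\to\psi)$, for $\phi\vdash\psi$ in $\T$, is derivable from $\T$ and can be placed in the antecedent.

\begin{defs}
A formula is \emph{positive} if it is built from atomic formulas by $\bigwedge$, $\bigvee$ and $\exists$. A \emph{local rule} is an inference between sequents of positive formulas, in an auxiliary relational signature with arities less than $\mu$, whose conclusion holds in every classical structure satisfying its premises. A \emph{local inference} is obtained from a local rule by substituting, for each auxiliary symbol $R(\bx)$, a formula of $\Lg_{\mu,\kappa}$ with free variables among $\bx$. We say that $\Lg_{\mu,\kappa}$ is \emph{locally axiomatizable} if, in every signature, $\Int$ together with all local inferences is complete.
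\end{defs}

The law (\ref{nadel}) is local, and so are the distributivity and transfinite transitivity rules of \cite{esp1,esp2}. No definability condition is imposed on the set of local rules.

A \emph{valuation} is a map $v$ from formulas to $\{0,1\}$ that commutes with $\bigwedge$ and $\bigvee$, its values on other formulas being arbitrary. It \emph{satisfies} $\phi\vdash\psi$ if $v(\phi)\leq v(\psi)$. A valuation defined on a set closed under subformulas extends to all formulas. We call $v$ \emph{pointlike} if it is invariant under substitution of variables, and $v(x=y)=1$ and $v(\exists\bx\chi)=v(\chi)$ always hold.

\begin{lemma}\label{local}
Local inferences are sound. A pointlike valuation that satisfies the premises of a local inference satisfies its conclusion.
\end{lemma}

\begin{proof}
At a node of a Kripke model, interpret each auxiliary symbol by the set of tuples that force the formula substituted for it. Forcing of $\bigwedge$, $\bigvee$ and $\exists$ is computed in this structure, and soundness follows. For the second statement use the one-element structure in which an auxiliary symbol is true when the formula substituted for it has value $1$.
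\end{proof}

\section{Incompleteness of intuitionistic logic over $\Lg_{\kappa^+,\kappa}$ for regular uncountable $\kappa$}

In this section $\kappa$ is a regular uncountable cardinal and $\mu=\kappa^+$. No assumption on cardinal arithmetic is made.

\subsection{The depth of an inference}

\begin{defs}
Consider a propositional inference with set of premises $\Sigma$, and let $F$ be its set of subformulas. Let $V_0$ be the set of valuations on $F$ that satisfy $\Sigma$ and such that $v(\phi\to\psi)=v(\phi)=1$ implies $v(\psi)=1$. For $\alpha>0$, let $V_\alpha$ be the set of those $v\in V_0$ with the following property: whenever $\beta<\alpha$ and $v(\phi\to\psi)=0$, there is $v'\in V_\beta$ with $v'\geq v$ pointwise, $v'(\phi)=1$ and $v'(\psi)=0$. The inference has \emph{depth at most} $\alpha$ if all members of $V_\alpha$ satisfy its conclusion.

The \emph{erasure} of a formula is obtained by deleting its quantifiers, replacing each $R(\bx)$ by a letter $R$, and replacing equalities by $\top$. The depth of a first-order inference is that of its erasure.
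\end{defs}

\begin{lemma}\label{shallow}
Local inferences have depth $0$. The inferences of $\Int$ have depth at most $1$.
\end{lemma}

\begin{proof}
Composing a propositional valuation with erasure gives a pointlike valuation, so Lemma \ref{local} gives the first statement. Every inference of $\Int$ clearly has depth $0$, except the one from $\phi\wedge\psi\vdash\eta$ to $\phi\vdash\psi\to\eta$. If $v\in V_1$ did not satisfy this conclusion, the valuation $v'$ given by the definition would not satisfy the premise.
\end{proof}

\begin{rmk}
\upshape Every sound propositional inference has some depth. Indeed, the decreasing sequence $V_\alpha$ is eventually constant, and its final value, ordered pointwise, is a Kripke model of $\Sigma$ in which $v\Vdash\chi$ if and only if $v(\chi)=1$.

The depth is less than $\kappa^+$ whenever no implication occurs in the antecedent of an implication or of a premise. To see this, regard $V_0$ as a Kripke model. By induction, $v(\chi)=1$ implies $v\Vdash\chi$, with equivalence if $\chi$ has no implications, so this is a model of $\Sigma$. Also by induction, $v(\chi)=0$ implies $v\nVdash\chi$ provided that $v\in V_\alpha$ and the implications of $\chi$ are nested to ordinal depth at most $\alpha$. So the inferences of depth less than $\kappa^+$ include, for instance, all valid well-founded nested sequents of implication-free formulas.
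\end{rmk}

\subsection{The Heyting algebras $\mathcal H_\alpha$}

Fix $0<\alpha<\kappa^+$. We construct a complete Heyting algebra in which all inferences of depth at most $\alpha$ are valid.

Define a tree $S\subseteq\kappa^{<\omega}$ and an ordinal-valued map $\rho$ on $S$ as follows. Put $\rho(\emptyset)=\alpha+1$. If $\rho(t)=0$, then $t$ is a \emph{leaf}. If $\rho(t)>0$, then $t$ is \emph{inner}, all the sequences $t\cc j$ with $j<\kappa$ belong to $S$, and $j\mapsto\rho(t\cc j)$ maps $\kappa$ onto the ordinal $\rho(t)$. The tree $S$ has no infinite branch.

For $t\in S$, a condition in the poset $P_t$ consists of:
\begin{itemize}
\item a successor ordinal $\delta<\kappa$, its \emph{height};
\item for each inner $r\subseteq t$, a function $x_r:\delta\to\kappa$ with $x_r(\xi)<2+\xi$;
\item if $t$ is a leaf, a closed set $c\subseteq\delta$ no element of which leads to $t$.
\end{itemize}
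Here $\xi$ \emph{leads to} $t$ if $x_{t|k}(\xi)=t(k)$ for all $k<|t|$. One should think of $x_r(\xi)$ as a pointer from $r$ to one of its successors. Conditions are ordered by end-extension, stronger conditions being smaller.

For $t\subseteq u$, forgetting data gives a surjection $p\mapsto p|t$ from $P_u$ to $P_t$. It has the \emph{lifting property}: if $q\leq p|t$, there is $p'\leq p$ with $p'|t=q$. For $t\neq u$ it suffices to extend the other pointers by $0$ and to leave $c$ unchanged. Hence the regular open algebra $B_t$ of $P_t$ is a complete subalgebra of $B_u$. A condition \emph{forces} an element $b$ of such an algebra if it belongs to $b$, and \emph{refutes} $b$ if it forces the complement. Put
\[
\mathcal H_\alpha=\Big\{b\in\prod_{t\in S}B_t:\ b_t\leq b_u\text{ whenever }t\subseteq u\Big\}.
\]
This is a complete Heyting algebra. Joins and meets are computed pointwise, and $(a\to b)_t$ is the largest $e\in B_t$ such that $e\wedge a_u\leq b_u$ for all $u\supseteq t$. From this description and the lifting property we get:
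\begin{quote}
$(\ast)$ If $p\in P_t$ refutes $(a\to b)_t$, there are $u\supseteq t$ and $q\in P_u$ with $q|t\leq p$ such that $q$ forces $a_u$ and refutes $b_u$.
\end{quote}

An assignment of elements of $\mathcal H_\alpha$ to the letters gives each propositional formula a value $\|\chi\|$, and $\phi\vdash\psi$ holds if $\|\phi\|\leq\|\psi\|$. We say that $p\in P_t$ forces or refutes $\chi$ when it forces or refutes $\|\chi\|_t$.

\begin{proposition}\label{algebra}
Under any assignment in $\mathcal H_\alpha$, if the premises of a propositional inference of depth at most $\alpha$ hold, then so does its conclusion.
\end{proposition}

\begin{proof}
Let $F$ be the set of subformulas of the inference, so that $|F|\leq\kappa$. Suppose the premises hold, but some $p\in P_{t_0}$ forces the antecedent of the conclusion and refutes its consequent. We construct a member of $V_\alpha$ that does not satisfy the conclusion.

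A \emph{configuration} is a rooted tree of fewer than $\kappa$ vertices, in which each vertex $z$ carries a label $t_z\in S$, an ordinal $\beta_z$ and a condition $p_z\in P_{t_z}$, such that:
\begin{enumerate}[(i)]
\item the root has label $t_0$ and ordinal $\alpha$, and all the $p_z$ have the same height;
\item if $z'$ is a child of $z$, then $t_z\subseteq t_{z'}$, $\beta_{z'}<\beta_z$ and $p_{z'}|t_z=p_z$;
\item if $\rho(t_z)>\beta_z$, then $\rho(t_z\cc j)=\beta_z$ for some $j$ less than the height.
\end{enumerate}
A configuration is extended by adding vertices and strengthening conditions. Clause (iii) can always be arranged by increasing the height. Given a vertex $z$ and $q\leq p_z$, we can extend the configuration so that $p_z=q$: give the ancestors of $z$ the restrictions of $q$, and treat the other vertices by the lifting property, in order of distance from the root.

\medskip
\emph{Claim.} Every increasing sequence of configurations of limit length less than $\kappa$, with strictly increasing heights, has a common extension.

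\medskip
Take unions, and let $\delta<\kappa$ be the supremum of the heights. We have to choose the pointers at the coordinate $\delta$, coherently as in (ii), so that $\delta$ does not lead to $t_z$ whenever $t_z$ is a leaf. We can then put $\delta$ into all the sets $c$, which closes them. We choose the pointers by recursion from the root, so that for the data of each vertex $z$ one of the following holds:
\begin{enumerate}[(a)]
\item $\delta$ does not lead to $t_z$;
\item $t_z$ is inner and $\rho(t_z\cc x_{t_z}(\delta))\geq\beta_z$.
\end{enumerate}
Pointers not mentioned below are set to $0$. At the root, if $t_0=\emptyset$ then (iii) allows us to secure (b). If $t_0\neq\emptyset$, choose $x_\emptyset(\delta)\in\{0,1\}$ different from $t_0(0)$, which gives (a).

Let $z'$ be a child of $z$. If $t_{z'}=t_z$, or if (a) holds at $z$, the alternative that holds at $z$ holds at $z'$. Otherwise (b) holds at $z$; put $r=t_z\cc x_{t_z}(\delta)$. If $r\not\subseteq t_{z'}$, then (a) holds at $z'$. Suppose $r\subseteq t_{z'}$. Since $\rho(r)\geq\beta_z>\beta_{z'}$, the sequence $r$ is inner, and the pointer $x_r(\delta)$ of $z'$ is not inherited from $z$. If $r=t_{z'}$, use (iii) to secure (b). If $r\subsetneq t_{z'}$, choose $x_r(\delta)\in\{0,1\}$ different from $t_{z'}(|r|)$, which gives (a). A vertex labelled by a leaf cannot satisfy (b), so the claim is proved.

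\medskip
We now build an increasing sequence of $\kappa$ configurations, starting from a single vertex that carries an extension of $p$. We raise the height at every step and use the claim at limits. Vertices are named by ordinals less than $\kappa$. Fix a list of length $\kappa$ in which each triple $(z,\chi,\beta)\in\kappa\times F\times\alpha$ occurs cofinally often.

When $(z,\chi,\beta)$ comes up and $z$ is already a vertex, extend $p_z$ so that it forces or refutes $\chi$. If it forces a disjunction $\chi$, extend it to force a disjunct. If it refutes a conjunction $\chi$, extend it to refute a conjunct. If it refutes $\chi=\phi\to\psi$ and $\beta<\beta_z$, take $u$ and $q$ as in $(\ast)$, with $q$ high enough for (iii). Then extend the configuration so that $p_z=q|t_z$, and give $z$ a new child carrying $u$, $\beta$ and $q$.

At the end, put $v_z(\chi)=1$ if $p_z$ eventually forces $\chi$, and $v_z(\chi)=0$ otherwise. By construction $v_z$ is a valuation on $F$. It belongs to $V_0$, because the premises and modus ponens hold in $\mathcal H_\alpha$. By (ii), $v_z\leq v_{z'}$ for each child $z'$ of $z$. Induction on $\beta_z$ now gives $v_z\in V_{\beta_z}$. So the valuation at the root belongs to $V_\alpha$, and it does not satisfy the conclusion.
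\end{proof}

\subsection{Incompleteness over $\Lg_{\kappa^+,\kappa}$ and $\Lg_{\kappa^+,\kappa,\kappa}$}

We give one theory that defeats all $\alpha<\kappa^+$ at once. Let $\T_\kappa$ have the following axioms, where $t$ ranges over $\kappa^{<\omega}$ and all ordinals are less than $\kappa$.

\begin{enumerate}[(T1)]
\item $\big(s_t\to\bigvee_{j<\kappa}g_{t\cc j}\big)\vdash g_t$.
\item $s_t\vdash\bigvee_{j<2+\xi}p_{t,\xi,j}$.
\item For limit $\xi$, $t\in\xi^{<\omega}$, $j<\xi$ and $\eta\leq\eta'$:
\[
\top\vdash\bigvee_{\zeta<\kappa}o_{\xi,t,\zeta},\qquad o_{\xi,t,\eta}\wedge o_{\xi,t\cc j,\eta'}\vdash l_t .
\]
\item $s_t\wedge l_t\vdash\bigvee_{\eta>\xi}c_{t,\eta}$, and, for limit $\xi$, $\bigwedge_{\zeta<\xi}\bigvee_{\zeta<\eta<\xi}c_{t,\eta}\vdash c_{t,\xi}$.
\item $c_{t,\xi}\wedge\bigwedge_{k<|t|}p_{t|k,\xi,t(k)}\vdash\bot$.
\end{enumerate}

\noindent This is a propositional theory of cardinality $\kappa$, and all its conjunctions have length less than $\kappa$. The letters $p$ describe pointers, $l$ leaves, $o$ ranks and $c$ clubs.

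\begin{lemma}\label{valid}
Every node of a Kripke model of $\T_\kappa$ forces $g_\emptyset$.
\end{lemma}

\begin{proof}
Suppose $w\nVdash g_\emptyset$. By (T1), a node that does not force $g_t$ has an extension that forces $s_t$ and none of the $g_{t\cc j}$. So there are nodes $w_t\geq w$, for $t\in\kappa^{<\omega}$, with $w_t\Vdash s_t$ and $w_t\leq w_{t\cc j}$. If $w\Vdash l_t$, then $C_t=\{\xi:w_t\Vdash c_{t,\xi}\}$ is a club by (T4). By diagonal intersection there is a limit ordinal $\xi$ that belongs to $C_t$ for every $t\in\xi^{<\omega}$ with $w\Vdash l_t$.

By (T2) there is $b\in\xi^\omega$ with $w_{b|k}\Vdash p_{b|k,\xi,b(k)}$ for all $k$. Choose $\eta_k$ with $w\Vdash o_{\xi,b|k,\eta_k}$. For some $k$ we have $\eta_k\leq\eta_{k+1}$, so $t=b|k$ satisfies $w\Vdash l_t$ by (T3). Then $w_t$ forces the antecedent of (T5), which is impossible.
\end{proof}

\begin{lemma}\label{assign}
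For each $0<\alpha<\kappa^+$ there is an assignment in $\mathcal H_\alpha$ under which $\T_\kappa$ holds and $\|g_\emptyset\|\neq1$.
\end{lemma}

\begin{proof}
For $t\in\kappa^{<\omega}$ let $t^*$ be its longest initial segment in $S$. If $t$ is not an inner element of $S$, then $t^*$ is a leaf. Define the values at $u\in S$ as follows, all values not mentioned being $0$.
\begin{itemize}
\item $\|g_t\|_u=1$ if $u\not\subseteq t$, and $\|s_t\|_u=1$ if $t^*\subseteq u$.
\item If $t$ is inner and $t\subseteq u$, then $\|p_{t,\xi,j}\|_u$ is the Boolean value of $x_t(\xi)=j$.
\item If $t$ is not inner, then $\|l_t\|_u=\|p_{t,\xi,j}\|_u=1$, and $\|c_{t,\xi}\|_{t^*}$ is the Boolean value of $\xi\in c$.
\item For $t\in\xi^{<\omega}$, $\|o_{\xi,t,\eta}\|_u=1$ if $\eta$ is the rank of $t$ in the well-founded tree $S\cap\xi^{<\omega}$, the rank being $0$ for $t\notin S$. This rank is less than $\kappa$.
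\end{itemize}
These values increase with $u$, and $\|g_\emptyset\|_\emptyset=0$.

For (T1) we need only consider $u\subseteq t$, in which case $u\subseteq t^*$. At $t^*$ the letter $s_t$ has value $1$ and all the $g_{t\cc j}$ have value $0$. So the implication has value $0$ at $t^*$, and hence at $u$. Axiom (T2) holds because conditions of height greater than $\xi$ are dense. Axiom (T3) holds because the rank decreases from an inner sequence to its successors.

The antecedents in (T4) and (T5) are $0$ unless $t$ is not inner and $u=t^*$. In that case the second part of (T4), and (T5), follow from the definition of $P_{t^*}$. The first part of (T4) holds because any condition can be extended by an arbitrarily large coordinate $\eta\in c$ with $x_\emptyset(\eta)\neq t^*(0)$.
\end{proof}

\begin{thm}\label{deep}
Let $\kappa$ be regular and uncountable. The sequent $\top\vdash g_\emptyset$ holds in all Kripke models of $\T_\kappa$, but it cannot be derived from $\T_\kappa$ by inferences of depth less than $\kappa^+$. Hence no system of such inferences is complete over $\Lg_{\kappa^+,\kappa}$, even for propositional sequents.
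\end{thm}

\begin{proof}
The first assertion is Lemma \ref{valid}. Given a derivation, pass to its erasure. It has at most $\kappa$ inferences, so their depths are bounded by some $0<\alpha<\kappa^+$. By Proposition \ref{algebra}, all its sequents hold under the assignment of Lemma \ref{assign}, and $\top\vdash g_\emptyset$ does not. Finally, if a system of such inferences were complete for propositional sequents, its union with $\Int$ would derive $\top\vdash g_\emptyset$ from $\T_\kappa$. By Lemma \ref{shallow}, this contradicts what we have just proved.
\end{proof}

\begin{cor}
Let $\kappa$ be regular and uncountable, with $\kappa^{<\kappa}=\kappa$. The systems of \cite{esp2} over $\Lg_{\kappa^+,\kappa}$ and $\Lg_{\kappa^+,\kappa,\kappa}$ are not complete with respect to Kripke models for theories of cardinality $\kappa$. Thus Theorems 2.2.4 and 2.3.2 of \cite{esp2} fail at every uncountable cardinal satisfying their hypotheses.
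\end{cor}

\begin{proof}
The theory $\T_\kappa$ belongs to both languages. Erasure also removes the sorts, terms and contexts used in \cite{esp2}. What is left, besides the rules of $\Int$, is the law (\ref{nadel}) and two rules on trees with at most $\kappa^{<\kappa}=\kappa$ premises. Both have depth $0$. For transfinite transitivity, a valuation that satisfies the premises and makes the formula at the root true determines a branch of true formulas, and this branch meets the bar. For dual distributivity one follows a branch of false formulas instead.
\end{proof}

This does not contradict the completeness of the $(\kappa^+,\kappa,\kappa)$-coherent fragment for set-valued models. The step that fails is the passage to Kripke models, where a prime filter in a lattice of cardinality $\kappa$ is used as a deductively closed theory.

\section{Incompleteness of local systems over $\Lg_{\lambda^+,\kappa}$}

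In this section $\lambda$ is an infinite cardinal, possibly singular, and $\mu=\lambda^+$. The previous construction is not available at singular cardinals, and we replace it by a diagonal argument.

\subsection{Well-foundedness and Horn closures}

Consider the following property of $\lambda$.
\begin{quote}
$(\dagger)$ There is a regular uncountable $\theta\leq\lambda$ such that, for every well-founded relation $\prec$ on $\lambda$, there are functions $f_x:\theta\to\lambda$, for $x<\lambda$, with $f_y(\zeta)<f_x(\zeta)$ for all sufficiently large $\zeta$ whenever $y\prec x$.
\end{quote}
It holds if $\cf\lambda>\omega$. Take $\theta=\cf\lambda$ and an increasing cofinal sequence $(\lambda_\zeta)_{\zeta<\theta}$ in $\lambda$, and let $f_x(\zeta)$ be the rank of $x$ in the restriction of $\prec$ to $\lambda_\zeta$, or $0$ if $x\geq\lambda_\zeta$. It also holds if $\mathfrak b_\theta>\lambda$ for some regular uncountable $\theta\leq\lambda$, that is, if any $\lambda$ functions from $\theta$ to $\theta$ are eventually dominated by a single one. In that case define the $f_x$ by recursion on $\prec$. Such devices for expressing well-foundedness are familiar from \cite{bk}.

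\begin{lemma}\label{wf}
Assume $(\dagger)$ or $\kappa>\omega$. There is a theory $\mathbb W$ of at most $\lambda$ positive sequents, involving letters $s_0$ and $r_{y,x}$ for $x,y<\lambda$, such that:
\begin{enumerate}
\item in any classical model of $\mathbb W$ in which $s_0$ is true, $\{(y,x):r_{y,x}\text{ is true}\}$ is well-founded;
\item every well-founded relation on $\lambda$ arises from such a model;
\item each antecedent in $\mathbb W$ is an atomic formula or a nonempty conjunction of atomic formulas, and equality does not occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $(\dagger)$ take the axioms
\[
s_0\vdash\bigvee_{\gamma<\lambda}f_{x,\zeta,\gamma},\qquad
r_{y,x}\vdash\bigvee_{\xi<\theta}b_{y,x,\xi},\qquad
b_{y,x,\xi}\wedge f_{x,\zeta,\gamma}\wedge f_{y,\zeta,\gamma'}\vdash\bot,
\]
for $x,y<\lambda$, $\xi\leq\zeta<\theta$ and $\gamma\leq\gamma'<\lambda$. An infinite descending sequence would give countably many ordinals $\xi$, and any $\zeta<\theta$ above them would give a descending sequence of ordinals $\gamma$. This proves 1, and 2 follows from $(\dagger)$.

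If $\kappa>\omega$, take instead
\[
s_0\vdash\exists z\,U_x(z),\qquad
r_{y,x}\wedge U_y(z')\wedge U_x(z)\vdash R(z',z),\qquad
\bigwedge_{n<\omega}R(z_{n+1},z_n)\vdash\bot .
\]
Here 1 is clear, and for 2 use the domain $\lambda$ with $U_x=\{x\}$.
\end{proof}

Let $I=\lambda\times\lambda\times\lambda$. Fix an injection $e:I\times2\to\lambda\setminus\{0\}$ whose range has a complement of cardinality $\lambda$. For $a:I\to2$, let $\cl(a)$ be the least $Z\subseteq\lambda$ such that:
\begin{itemize}
\item $e(i,a(i))\in Z$ for all $i\in I$;
\item $x\in Z$ whenever $\{y:a(x,j,y)=1\}\subseteq Z$ for some $j<\lambda$.
\end{itemize}
So $a$ codes a system of Horn clauses, and this system receives $a$ itself as input.

Take letters $p_{i,\varepsilon}$ for $(i,\varepsilon)\in I\times 2$. Write $q_x$ for $p_{i,\varepsilon}$ if $x=e(i,\varepsilon)$, and for $\bot$ if $x$ is not in the range of $e$. Let $\mathbb D$ consist of $\mathbb W$ and the following axioms, for $i\in I$ and $x,j,y<\lambda$:
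\begin{gather*}
\top\vdash p_{i,0}\vee p_{i,1},\qquad p_{i,0}\wedge p_{i,1}\vdash\bot,\\
s_0\vdash m_0,\qquad m_x\vdash q_x\vee\bigvee_{j<\lambda}k_{x,j},\qquad k_{x,j}\wedge p_{(x,j,y),1}\vdash m_y\wedge r_{y,x},\\
s_1\vdash n_0,\qquad n_x\wedge q_x\vdash\bot,\qquad n_x\vdash\bigvee_{y<\lambda}(p_{(x,j,y),1}\wedge n_y).
\end{gather*}
The \emph{code} of a classical model of $\mathbb D$ is the unique $a$ such that all the $p_{i,a(i)}$ are true in it.

\begin{lemma}\label{cert}
There is a model of $\mathbb D$ with code $a$ in which $s_0$ is true if and only if $0\in\cl(a)$. There is one in which $s_1$ is true if and only if $0\notin\cl(a)$. Consequently $\top\vdash\neg s_0\vee\neg s_1$ holds in all Kripke models of $\mathbb D$.
\end{lemma}

\begin{proof}
If $s_0$ is true, induction along $r$ shows that $x\in\cl(a)$ whenever $m_x$ is true. If $s_1$ is true, the set of those $x$ for which $n_x$ is false has both closure properties defining $\cl(a)$, and it omits $0$.

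Conversely, suppose $0\in\cl(a)$. Let $m$ describe $\cl(a)$, and let $r_{y,x}$ say that $y$ and $x$ both enter $\cl(a)$, with $y$ entering at an earlier stage of the inductive definition. Let $k_{x,j}$ say that $x$ first enters by the clause $j$. Make $s_0$ true, make $s_1$ and the $n_x$ false, and apply Lemma \ref{wf}. If $0\notin\cl(a)$, let $n$ describe the complement of $\cl(a)$, make $s_1$ true, and make all other symbols except the $p_{i,a(i)}$ false.

Since $\mathbb D$ is positive, each node of a Kripke model of $\mathbb D$ is a classical model of it. A node has the same code as all its extensions, so it cannot have both an extension forcing $s_0$ and an extension forcing $s_1$.
\end{proof}

\subsection{Incompleteness for uncountable cofinality and for infinite quantifiers}

\begin{thm}\label{nolocal}
If $\cf\lambda>\omega$, or more generally if $(\dagger)$ holds, or if $\kappa>\omega$, then $\Lg_{\lambda^+,\kappa}$ is not locally axiomatizable.
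\end{thm}

\begin{proof}
Otherwise, since $|\mathbb D|=\lambda$, Lemma \ref{cert} gives a derivation of $\top\vdash\neg s_0\vee\neg s_1$ from $\mathbb D$ using $\Int$ and local inferences. Let $F$ be its set of subformulas, so that $|F|\leq\lambda$. Write $\chi^\circ$ for the result of replacing all free variables of $\chi$ by one new constant $d$. Let $G$ consist of the sentences $\chi^\circ$ for $\chi\in F$, the sentence $d=d$ and all the letters $p_{i,\varepsilon}$. Consider the following Horn clauses on $G$, of which there are at most $\lambda$:
\begin{enumerate}[(i)]
\item $\{\phi^\circ\}\Rightarrow\psi^\circ$, for each sequent $\phi\vdash\psi$ of the derivation;
\item $\{\chi_i^\circ\}_i\Rightarrow(\bigwedge_i\chi_i)^\circ$, $\{\chi_j^\circ\}\Rightarrow(\bigvee_i\chi_i)^\circ$ and $\{\chi^\circ\}\Rightarrow(\exists\bx\chi)^\circ$, for the conjunctions, disjunctions and existential formulas in $F$;
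\item $\emptyset\Rightarrow d=d$.
\end{enumerate}

Choose an injection $h:G\to\lambda$ with $h(p_{i,\varepsilon})=e(i,\varepsilon)$ and $h(\neg s_0)=0$. Define $a:I\to2$ so that, for each $x$, the sets $\{y:a(x,j,y)=1\}$, for $j<\lambda$, are the images under $h$ of the bodies of the clauses whose head is sent to $x$, together with the set $\{x\}$. Let $C$ be the least subset of $G$ that contains all the $p_{i,a(i)}$ and is closed under the clauses. Then $\cl(a)=h[C]$, so
\begin{equation}\label{diag}
0\in\cl(a)\quad\text{if and only if}\quad\neg s_0\in C.
\end{equation}
Every member of $C$ is true in every classical model of $\mathbb D$ with code $a$, whatever the interpretation of $d$. Indeed, such a model is a Kripke model with one node, so by soundness all the clauses preserve truth in it.

We show that $C$ contains $\neg s_0$ or $\neg s_1$. Define a valuation $v$ by recursion. The atomic formulas of value $1$ are the equalities and the letters $p_{i,a(i)}$. The map $v$ commutes with $\bigwedge$ and $\bigvee$, we put $v(\exists\bx\chi)=v(\chi)$, and
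\begin{align*}
v(\forall\bx\chi)=1&\iff v(\chi)=1\text{ and }(\forall\bx\chi)^\circ\in C,\\
v(\chi\to\eta)=1&\iff v(\chi)\leq v(\eta)\text{ and }(\chi\to\eta)^\circ\in C.
\end{align*}
This valuation is pointlike. By induction, using (ii) and (iii), $v(\chi)=1$ implies $\chi^\circ\in C$ for $\chi\in F$.

We check by induction on the derivation that $v$ satisfies each of its sequents. The axioms $\top\vdash p_{i,0}\vee p_{i,1}$ are satisfied, and all other axioms of $\mathbb D$ have an antecedent of value $0$. Local inferences are covered by Lemma \ref{local}. The rules of $\Int$ are immediate, except for the two that introduce $\to$ and $\forall$ on the right.

Suppose $\phi\vdash\psi\to\eta$ is inferred from $\phi\wedge\psi\vdash\eta$, and $v(\phi)=1$. Then $\phi^\circ\in C$, so $(\psi\to\eta)^\circ\in C$ by (i). Also $v(\psi)\leq v(\eta)$ by the induction hypothesis, so $v(\psi\to\eta)=1$. The rule for $\forall$ is treated in the same way.

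It follows that $v(\neg s_0\vee\neg s_1)=1$, so $\neg s_0\in C$ or $\neg s_1\in C$. If $\neg s_0\in C$, then by (\ref{diag}) and Lemma \ref{cert} there is a model with code $a$ in which $s_0$ is true. If $\neg s_0\notin C$, then $\neg s_1\in C$, and for the same reason there is a model with code $a$ in which $s_1$ is true. In both cases a member of $C$ is false in a model with code $a$, a contradiction.
\end{proof}

\section{Completeness of intuitionistic logic over $\Lg_{\mu,\kappa}$}

Until the last subsection we assume one of the following:
\begin{itemize}
\item $\mu$ is (strongly) inaccessible;
\item $\kappa=\omega$ and $\mu=\lambda^+$, where $\lambda$ is a strong limit cardinal of cofinality $\omega$, possibly $\omega$ itself.
\end{itemize}
Call a set $X$ \emph{small} if $\omega^{|X|}<\mu$. This means $|X|<\mu$ in the first case and $|X|<\lambda$ in the second. Small sets are closed under finite unions and products. Every set of cardinality less than $\mu$ is the union of an increasing $\omega$-sequence of small sets.

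\subsection{The witness rule}

A \emph{witnessing family} is a sequence of fewer than $\mu$ pairs $(\exists\bx_\xi\chi_\xi,\by_\xi)$ of the following kind. Each $\by_\xi$ is a tuple of distinct variables, of the same length as $\bx_\xi$. These tuples are pairwise disjoint, and no variable of $\by_\xi$ is free in $\exists\bx_\zeta\chi_\zeta$ for $\zeta\leq\xi$. A valuation \emph{respects} the family if it satisfies all the sequents $\exists\bx_\xi\chi_\xi\vdash\chi_\xi[\by_\xi/\bx_\xi]$.

\begin{defs}
The \emph{witness rule} infers $\phi\vdash\psi$ from a set $\Sigma$ of fewer than $\mu$ sequents under the following proviso. There is a witnessing family, with no variable of any $\by_\xi$ free in $\phi$ or $\psi$, such that every valuation that respects the family and satisfies $\Sigma$ satisfies $\phi\vdash\psi$.
\end{defs}

The proviso is a condition on two-valued assignments, like the one in Chang's distributive laws. The rule plays the part that those laws and dependent choice play together in Karp's system.

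\begin{lemma}\label{wlocal}
Each application of the witness rule is derivable using $\Int$ and one local inference. In particular the rule is sound.
\end{lemma}

\begin{proof}
Let $F$ be the set of subformulas of $\Sigma$, $\phi$, $\psi$ and the sequents associated with the family. For $\eta\in F$ take an auxiliary symbol $R_\eta$ whose arguments are the free variables of $\eta$. Consider the rule with conclusion $R_\phi\vdash R_\psi$ and the following premises:
\begin{itemize}
\item $R_\eta\vdash R_{\eta'}$, for $\eta\vdash\eta'$ in $\Sigma$;
\item the sequents saying that $\eta\mapsto R_\eta$ commutes with the conjunctions and disjunctions in $F$;
\item $R_{\exists\bx_\xi\chi_\xi}\vdash\exists\by_\xi R_{\chi_\xi[\by_\xi/\bx_\xi]}$, for each $\xi$.
\end{itemize}
This rule is local. Given a model of the premises and an assignment, redefine the assignment on the tuples $\by_\xi$ in order, choosing a witness whenever $R_{\exists\bx_\xi\chi_\xi}$ is true. Later changes do not disturb earlier choices, nor the truth values of $R_\phi$ and $R_\psi$. The truth values of the $R_\eta$ then form a valuation on $F$ that respects the family and satisfies $\Sigma$, so the conclusion holds. When $\eta$ is substituted for $R_\eta$, the premises of the last two kinds become theorems of $\Int$.
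\end{proof}

\subsection{Completeness for inaccessible cardinals and for cofinality $\omega$}

From now on, derivability refers to $\Int$ with the witness rule. Fix an underivable sequent $\phi_0\vdash\psi_0$. We may conjoin to $\phi_0$ the derivable sentences saying that equality is a congruence for the symbols that occur. This allows us to treat equality as an ordinary relation symbol and to take quotients at the end.

Let $\theta<\mu$ be an infinite regular cardinal greater than the lengths of all quantified tuples in the sequent. Let $\nu<\mu$ satisfy $\nu^{<\theta}=\nu$ and bound the number of its subformulas and free variables. In the case $\mu=\lambda^+$ we take $\theta=\omega$ and $\nu=\lambda$. For a set $X$ of variables, let $\Phi(X)$ be the set of formulas obtained from an occurrence of a subformula of the sequent by substituting members of $X$ for the variables bound further out. Fewer than $\theta$ variables are substituted each time, so $|\Phi(X)|\leq\nu$ if $|X|\leq\nu$.

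Let $X_{-1}$ be the set of free variables of the sequent. For $k<\omega$ put $X_k=X_{k-1}\cup E_k\cup Y_k$, where $E_k$ is a set of $\nu$ new variables and $Y_k$ is built in $\theta$ layers. Each layer provides a new tuple of variables for every existential formula in $\Phi(X)$ that has not yet received one in $Y_k$, where $X$ consists of $X_{k-1}$, $E_k$ and the earlier layers. Put $\Phi_k=\Phi(X_k)$. Since $\theta$ is regular, we obtain a witnessing family, ordered by layers, that covers all the existential formulas of $\Phi_k$ and whose tuples come from $Y_k$. A \emph{$k$-valuation} is a valuation that respects this family.

\begin{defs}
A \emph{diagram} is a rooted tree $W$ of finite height and cardinality less than $\mu$, with a set $K_w$ of $|w|$-valuations at each node $w$, where $|w|$ is the level of $w$. A \emph{refutation} of it consists of a set $\Sigma$ of fewer than $\mu$ derivable sequents and formulas $\iota_w$, for $w\in W$, such that:
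\begin{enumerate}
\item $\iota_w$ is $\top$ at the root, and elsewhere has its free variables in $X_{|w|-1}$;
\item if $v\in K_w$ satisfies $\Sigma$ and $v(\iota_w)=1$, then $v(\iota_u)=1$ for some child $u$ of $w$.
\end{enumerate}
A diagram is \emph{consistent} if it has no refutation.
\end{defs}

The formula $\iota_w$ is an interpolant between $w$ and its parent. It takes the place of a universal quantification over all the variables that are new at $w$, which need not be available in the language.

\begin{lemma}\label{steps}
Let $(W,K)$ be a consistent diagram.
\begin{enumerate}
\item For each $w$ and each set of fewer than $\mu$ derivable sequents, some member of $K_w$ satisfies them all.
\item Let each $K_w$ be partitioned into pieces indexed by a set $J_w$, with $|\prod_wJ_w|<\mu$. Then one can choose a piece at each node so that the resulting diagram is consistent.
\item Consider a set of fewer than $\mu$ pairs $(w,\chi)$, where $\chi\in\Phi_{|w|}$ is an implication or a universal formula that is false throughout $K_w$. For each pair give $w$ a new child $u$. If $\chi$ is $\phi\to\psi$, let $K_u$ consist of all $|u|$-valuations that make $\phi$ true and $\psi$ false. If $\chi$ is $\forall\bx\eta$, let it consist of all those that make $\eta[\mathbf e/\bx]$ false, where $\mathbf e$ is a tuple of distinct variables from $E_{|u|}$. The resulting diagram is consistent.
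\item For each node $u$ with parent $w$, let $\pi_u$ be the conjunction of the formulas of $\Phi_{|w|}$ that are true throughout $K_w$. Replacing every such $K_u$ by $\{v\in K_u:v(\pi_u)=1\}$ gives a consistent diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise we get a refutation by taking $\top$ at $w$ and its ancestors, and $\bot$ elsewhere.

2. Suppose that for each $s\in\prod_wJ_w$ the corresponding diagram has a refutation $(\Sigma^s,\iota^s)$. Let $\Sigma=\bigcup_s\Sigma^s$, and for $w$ other than the root put
\[
\iota_w=\bigwedge_\sigma\ \bigvee_{s\supseteq\sigma}\iota_w^s ,
\]
where $\sigma$ ranges over the choices of pieces at $w$ and its descendants. These are formulas of the language, since there are fewer than $\mu$ choices. We check that this is a refutation of $(W,K)$.

Let $v\in K_w$ satisfy $\Sigma$, and suppose $v(\iota_u)=0$ for all children $u$ of $w$. For each child choose $\sigma_u$ such that $v(\iota_u^s)=0$ for all $s\supseteq\sigma_u$. Let $\sigma$ be the union of the $\sigma_u$ together with the choice, at $w$, of the piece containing $v$. For every $s\supseteq\sigma$, the refutation $\iota^s$ gives $v(\iota_w^s)=0$. At the root this is impossible, and elsewhere it gives $v(\iota_w)=0$.

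3. Let $(\Sigma,\iota)$ refute the enlarged diagram, and let $u$ be the child added for $(w,\chi)$. Since $u$ has no children, every $|u|$-valuation that satisfies $\Sigma$ satisfies $\iota_u\wedge\phi\vdash\psi$, or $\iota_u\vdash\eta[\mathbf e/\bx]$, according to the form of $\chi$. No variable of $Y_{|u|}$ is free in this sequent, so it is derivable by the witness rule. Hence $\iota_u\vdash\chi$ is derivable; in the universal case we use that no variable of $\mathbf e$ is free in $\iota_u$ or in $\chi$. Add all these sequents to $\Sigma$. A member of $K_w$ that satisfies them makes $\iota_u$ false for each new child $u$. So the restriction of $\iota$ refutes the original diagram.

4. If $(\Sigma,\iota)$ refutes the new diagram, replace $\iota_u$ by $\iota_u\wedge\pi_u$ at each node other than the root. This refutes the original diagram, because a member of $K_u$ that makes $\iota_u\wedge\pi_u$ true belongs to the new set at $u$, and every member of $K_w$ makes $\pi_u$ true for each child $u$ of $w$.
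\end{proof}

\begin{thm}\label{complete}
Suppose that $\mu$ is inaccessible, or that $\kappa=\omega$ and $\mu$ is the successor of a strong limit cardinal of cofinality $\omega$. Then $\Int$ with the witness rule is sound and complete over $\Lg_{\mu,\kappa}$ with respect to Kripke models. The same holds for theories of cardinality less than $\mu$.
\end{thm}

\begin{proof}
Soundness is Lemma \ref{wlocal}. We construct a countermodel to the underivable sequent $\phi_0\vdash\psi_0$.

Write each $\Phi_k$ as an increasing union of small sets $\Phi_{k,m}$, for $m<\omega$. For a $k$-valuation $v$ and $\chi\in\Phi_k$ put $\hat v(\chi)=(v(\chi),n)$, where $n$ is defined as follows. If $\chi$ is a true disjunction, $n$ is least such that $\Phi_{k,n}$ contains a true disjunct of $\chi$. If $\chi$ is a false conjunction, $n$ is least such that $\Phi_{k,n}$ contains a false conjunct of $\chi$. In all other cases $n=0$.

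Start with a single node, carrying all the $0$-valuations that make $\phi_0$ true and $\psi_0$ false. This diagram is consistent, since a refutation would derive $\phi_0\vdash\psi_0$ by the witness rule. At stage $m<\omega$ we have a consistent diagram on a small tree, and we apply parts 2, 3 and 4 of Lemma \ref{steps} in turn.
\begin{itemize}
\item Partition each $K_w$ according to the restriction of $\hat v$ to $\Phi_{|w|,m}$, and choose pieces consistently. There are fewer than $\mu$ choices, because the set of pairs $(w,\chi)$ with $\chi\in\Phi_{|w|,m}$ is small.
\item Add a child to $w$ for each implication and each universal formula in $\Phi_{|w|,m}$ that is false throughout $K_w$. The tree remains small.
\item Shrink the sets $K_u$ as in part 4.
\end{itemize}

Let $W$ be the union of these trees, and let $w\in W$ have level $k$. The sets $K_w$ decrease and remain nonempty. Each $\chi\in\Phi_k$ eventually has a constant value on $K_w$, which we call $v_w(\chi)$. The maps $v_w$ have the following properties.
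\begin{enumerate}[(a)]
\item If $\chi_1\wedge\chi_2\vdash\chi_3$ is derivable, with all three formulas in $\Phi_k$, and $v_w(\chi_1)=v_w(\chi_2)=1$, then $v_w(\chi_3)=1$. This follows from part 1 of Lemma \ref{steps}, applied once all three values are constant.
\item A true disjunction has a true disjunct. Indeed, at some stage its number $n$ becomes constant on $K_w$, and at a later stage all of $\Phi_{k,n}$ has constant values. Any member of $K_w$ then exhibits the disjunct. Likewise a false conjunction has a false conjunct.
\item A true existential formula has a true instance in $\Phi_k$, since $K_w$ consists of $k$-valuations.
\item If $u$ is a child of $w$, then $v_w\leq v_u$ on $\Phi_k$.
\item If $v_w(\phi\to\psi)=0$, some child of $w$ makes $\phi$ true and $\psi$ false. If $v_w(\forall\bx\eta)=0$, some child makes an instance of $\eta$ false.
\end{enumerate}

Give $w$ the domain $X_k$, and let it force an atomic formula when that formula belongs to $\Phi_k$ and has value $1$ under $v_w$. By (d) this is a Kripke model. By induction on $\chi$, simultaneously for all $w$, we have $w\Vdash\chi$ if and only if $v_w(\chi)=1$, for $\chi\in\Phi_{|w|}$. For $\bigwedge$, $\bigvee$ and $\exists$ use (a), (b) and (c); for $\to$ and $\forall$ use (a), (d) and (e). So the root forces $\phi_0$ and does not force $\psi_0$.
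\end{proof}

For inaccessible $\mu$ the theorem needs neither weak compactness, as in \cite{esp1}, nor $GCH$, as in Corollary 2.3.3 of \cite{esp2}, although its rule is different from the ones used there.

In the propositional case the witness rule can be replaced by a scheme with no proviso on valuations, known as cut for sets \cite{ss}.

\begin{cor}
Let $\mu>\omega_1$ be as in Theorem \ref{complete}. Propositional intuitionistic logic with conjunctions and disjunctions of length less than $\mu$ becomes complete for Kripke models when we add, for small sets $X$ of formulas, the rule
\begin{mathpar}
\inferrule{\{\phi\wedge\bigwedge A\vdash\psi\vee\bigvee(X\setminus A)\}_{A\subseteq X}}{\phi\vdash\psi}
\end{mathpar}
\end{cor}

\begin{proof}
The rule is local, hence sound. For a propositional sequent, the proof of Theorem \ref{complete} uses only propositional formulas and empty witnessing families. So it suffices to show the following for the new system: if $\Sigma$ is a set of fewer than $\mu$ derivable sequents and $\phi\vdash\psi$ is underivable, then some valuation satisfies $\Sigma$ but not $\phi\vdash\psi$.

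Write the set $F$ of subformulas involved as an increasing union of small sets $F_m$. For a conjunction or disjunction $\chi\in F$, let $\chi^n$ be the conjunction or disjunction of those of its components that lie in $F_n$. Let $Z_m$ consist of $F_m$ and the formulas $\chi^n$ with $\chi\in F_m$ and $n<\omega$. It is small because $\mu>\omega_1$. Applying the rule to $Z_0,Z_1,\dots$ in turn gives a map $v:\bigcup_mZ_m\to\{0,1\}$ such that $\phi\wedge\bigwedge\Gamma\vdash\psi\vee\bigvee\Delta$ is underivable whenever $\Gamma$ and $\Delta$ lie in one $Z_m$, with $v=1$ on $\Gamma$ and $v=0$ on $\Delta$.

Then $v(\phi)=1$, $v(\psi)=0$, and $v$ satisfies every derivable sequent between members of $F$. If a disjunction $\chi$ is true, some $\chi^n$ is true, since $\chi\vdash\bigvee_n\chi^n$ is derivable. Taking $m\geq n$ with $\chi\in F_m$, we see that some disjunct is true. False conjunctions are dual. So $v$ is a valuation on $F$, as required.
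\end{proof}

\subsection{The locally axiomatizable languages}

\begin{thm}\label{class}
Assume $GCH$. Let $\mu$ be an uncountable regular cardinal and $\kappa\leq\mu$ an infinite regular cardinal. Then intuitionistic logic over $\Lg_{\mu,\kappa}$ is locally axiomatizable if and only if either $\mu$ is inaccessible, or $\kappa=\omega$ and $\mu$ is the successor of a cardinal of cofinality $\omega$.
\end{thm}

\begin{proof}
Under $GCH$, an uncountable regular cardinal is inaccessible or a successor, and a cardinal of cofinality $\omega$ is a strong limit. Theorem \ref{complete} and Lemma \ref{wlocal} give the positive cases, and Theorem \ref{nolocal} gives all the others.
\end{proof}

\begin{rmk}
\upshape The hypothesis $GCH$ serves only to make the two theorems exhaustive. In $ZFC$ we leave two cases undecided. One is that of a weakly but not strongly inaccessible $\mu$. The other is that of $\Lg_{\lambda^+,\omega}$ when $\lambda$ has cofinality $\omega$, is not a strong limit, and does not satisfy $(\dagger)$.
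\end{rmk}

Some hypothesis on cardinal arithmetic is nevertheless needed in Theorem \ref{class}.

\begin{cor}
If $ZFC$ is consistent, it does not decide whether $\Lg_{\aleph_{\omega+1},\omega}$ is locally axiomatizable.
\end{cor}

\begin{proof}
Under $GCH$ it is, by Theorem \ref{class}. By \cite{cs}, it is consistent with $ZFC$ that $\mathfrak b_{\omega_1}=\aleph_{\omega+1}$. In that case $\aleph_\omega$ satisfies $(\dagger)$, and Theorem \ref{nolocal} applies.
\end{proof}

\renewcommand{\refname}{References}
\begin{thebibliography}{FHK14}

\bibitem[BK71]{bk} J. Barwise and K. Kunen, \emph{Hanf numbers for fragments of $L_{\infty\omega}$}, Israel J. Math. \textbf{10} (1971), 306--320.

\bibitem[BM99]{bm} S. Buss and G. Mints, \emph{The complexity of the disjunction and existential properties in intuitionistic logic}, Ann. Pure Appl. Logic \textbf{99} (1999), 93--104.

\bibitem[BP01]{bp} S. Buss and P. Pudl\'ak, \emph{On the computational content of intuitionistic propositional proofs}, Ann. Pure Appl. Logic \textbf{109} (2001), 49--64.

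\bibitem[Cha57]{chang} C. C. Chang, \emph{On the representation of $\alpha$-complete Boolean algebras}, Trans. Amer. Math. Soc. \textbf{85} (1957), 208--218.

\bibitem[CS95]{cs} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic \textbf{75} (1995), 251--268.

\bibitem[Esp18]{esp2} C. Esp\'indola, \emph{A complete axiomatization of infinitary first-order intuitionistic logic over $\Lg_{\kappa^+,\kappa}$}, arXiv:1806.06714. Theorem numbers refer to the arXiv version.

\bibitem[Esp19]{esp1} C. Esp\'indola, \emph{Infinitary first-order categorical logic}, Ann. Pure Appl. Logic \textbf{170} (2019), 137--162.

\bibitem[FFF05]{fff} M. Ferrari, C. Fiorentini and G. Fiorino, \emph{On the complexity of the disjunction property in intuitionistic and modal logics}, ACM Trans. Comput. Log. \textbf{6} (2005), 519--538.

\bibitem[FHK14]{fhk} S.-D. Friedman, T. Hyttinen and V. Kulikov, \emph{Generalized descriptive set theory and classification theory}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1081.

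\bibitem[FK15]{fk} M. Fitting and R. Kuznets, \emph{Modal interpolation via nested sequents}, Ann. Pure Appl. Logic \textbf{166} (2015), 274--305.

\bibitem[Hru07]{hrubes} P. Hrube\v s, \emph{A lower bound for intuitionistic logic}, Ann. Pure Appl. Logic \textbf{146} (2007), 72--90.

\bibitem[HS01]{hs} A. Halko and S. Shelah, \emph{On strong measure zero subsets of ${}^\kappa2$}, Fund. Math. \textbf{170} (2001), 219--229.

\bibitem[Kar64]{karp} C. Karp, \emph{Languages with expressions of infinite length}, North-Holland, 1964.

\bibitem[Kar74]{karp2} C. Karp, \emph{Infinite-quantifier languages and $\omega$-chains of models}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 225--232.

\bibitem[Kle62]{kleene} S. C. Kleene, \emph{Disjunction and existence under implication in elementary intuitionistic formalisms}, J. Symbolic Logic \textbf{27} (1962), 11--18.

\bibitem[Nad78]{nadel} M. E. Nadel, \emph{Infinitary intuitionistic logic from a classical point of view}, Ann. Math. Logic \textbf{14} (1978), 159--191.

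\bibitem[PI00]{pi} P. Pudl\'ak and R. Impagliazzo, \emph{A lower bound for DLL algorithms for $k$-SAT}, Proceedings of the Eleventh ACM-SIAM Symposium on Discrete Algorithms, 2000, 128--136.

\bibitem[SS78]{ss} D. J. Shoesmith and T. J. Smiley, \emph{Multiple-conclusion logic}, Cambridge University Press, 1978.

\end{thebibliography}

\end{document}
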